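\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Ex}{\mathrm{E}_{x}}
\newcommand{\G}{\mathcal{G}_n}
\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Jv}{J_n^{\mathrm v}}
\newcommand{\Jb}{J_n^{\mathrm b}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\RSS}{\mathrm{RSS}}

\begin{document}

\title{Optimal model averaging over the whole simplex\\ in regression models with time series errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a Mallows criterion is asymptotically efficient over the whole unit simplex for averaging nested generalized least squares (GLS) estimators in a regression with time series errors. Let $k_n^*\to\infty$ be the smallest risk of a single model, and let $J_n$ count the dyadic scales occupied by the dimensions and the squared biases of the models. Under four moments, $J_n/k_n^*\to0$ is sufficient for efficiency. It is also necessary when the innovations are i.i.d.\ with nonconstant modulus. Hence the condition $k_n^*\to\infty$, which suffices for the sparse weight set of Cheng, Ing and Yu (2015), does not suffice for the simplex. We then enlarge the penalty slightly and apply the criterion to feasible GLS estimators. The resulting average attains the smallest risk of all infeasible GLS averages whenever $k_n^*\to\infty$. This requires only $2+\epsilon$ moments and a logarithmic convergence rate for the estimated inverse covariance matrix, and the number of models is unrestricted. For Gaussian errors, no choice of weights does better locally uniformly.

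\medskip\noindent{\it JEL classification}: C22; C52

\medskip\noindent\textbf{KEY WORDS:} Asymptotic efficiency; Banded Cholesky factorization; Feasible generalized least squares; Mallows model averaging; Oracle inequality; Time series errors.
\end{abstract}

\section{Introduction}

This article studies the choice of weights for averaging nested GLS and feasible GLS (FGLS) estimators when the regression errors form a stationary time series. A choice is called asymptotically efficient over a weight set if its loss is asymptotically equivalent to the smallest loss available in that set. The natural weight set is the unit simplex $\G$. We give a necessary and sufficient condition for the Mallows criterion to be efficient over $\G$. We also construct a feasible criterion that attains the optimal risk over $\G$ as soon as that risk diverges.

For independent errors, Li (1987) proved that Mallows' $C_p$ is efficient for model selection when the smallest risk $k_n^*$ of a candidate model diverges. Hansen (2007) extended this to a discrete set of weights. Wan, Zhang and Zou (2010), Zhang (2021) and, for dependent data, Zhang, Wan and Zou (2013) reached the whole simplex, at the price of strong restrictions on the candidate models.

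Our starting point is Cheng, Ing and Yu (2015), hereafter CIY. They studied the autocovariance-corrected Mallows model averaging (AMMA) criterion and its feasible version (FAMMA). They proved efficiency over the set $\HN$ of weight vectors with at most $N$ nonzero entries, each at least a fixed $\underline w>0$. Their theorems need more than $4N$ moments. In the feasible case they also need $n\|\hat\Sigma_n^{-1}-\Sigma_n^{-1}\|^2$ to be of smaller order than a fractional power of $k_n^*$, where $\Sigma_n$ is the error covariance matrix. Their Remark 3 raises the question of replacing $\HN$ by $\G$.

The strongest later results on $\G$ that we know concern independent errors. For nested models and sub-Gaussian errors, Peng, Li and Yang (2025) proved an oracle inequality that gives optimality in risk when $k_n^*$ exceeds a power of $\log n$. Peng (2025) obtained a similar conclusion under four moments, after thinning the models to weakly geometric blocks. For $M$ arbitrary affine estimators and sub-Gaussian errors, Peng (2026) bounded the excess loss by a multiple of $M$ and found the minimax rates. On the negative side, Xu and Zhang (2024) showed that efficiency over $\G$ fails when a true model of fixed dimension is a candidate, in which case $k_n^*$ is bounded. These results do not locate the threshold for efficiency when $k_n^*\to\infty$, and they do not cover an estimated autocovariance matrix.

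We make three contributions. First, we find the threshold. Let $\Jv$ and $\Jb$ count the dyadic scales occupied by the model dimensions and by the squared biases. Then AMMA is efficient over $\G$ exactly when $\Jv+\Jb=o_p(k_n^*)$, under a nondegeneracy condition for the necessity. Second, we show that the two counts are different obstacles. A large $\Jb$ pushes the smallest realized loss below the smallest risk $\xi_n$, and no rule can follow it there. A large $\Jv$ exposes a defect of the Mallows penalty, which is cured by multiplying the penalty of a $k$-dimensional model by $1+1/\log(k+1)$. Third, the same change makes the criterion insensitive to the estimation of $\Sigma_n^{-1}$. With the banded Cholesky estimator of CIY, the FGLS average has loss $(1+o_p(1))\xi_n$ however slowly $k_n^*$ diverges.

Section 2 states the results for a known or a general estimated $\Sigma_n^{-1}$. Section 3 treats the banded Cholesky estimator, and Section 4 combines the two. Section 5 concludes. The proofs are in the Appendix.

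\section{The AMMA and FAMMA criteria over the simplex}

We work with the model of CIY,
\begin{equation}\label{model}
y_t=\mu_t+e_t,\qquad \mu_t=\sum_{j=1}^\infty\theta_jx_{tj},\qquad t=1,\dots,n,
\end{equation}
where $\sum_j|\theta_j|<\infty$, $\sup_{t,j}\E x_{tj}^2<\infty$, and the errors are independent of the regressors. In vector form, $Y_n=\boldsymbol\mu_n+\mathbf e_n$, and $\Sigma_n=\E(\mathbf e_n\mathbf e_n')$. We write $\Ex$ and $\mathrm P_x$ for expectation and probability given the regressors, and $\|\cdot\|$ for the Euclidean and spectral norms.

\begin{asm}\label{a1}
$e_t=\sum_{j\ge0}\beta_j\alpha_{t-j}$ with $\beta_0=1$ and $\sum_j\beta_j^2<\infty$. The $\alpha_t$ are adapted to a filtration $\{\F_t\}$, and for some constants $S>2$, $\sigma_\alpha^2>0$ and $C_S<\infty$,
\[
\E(\alpha_t|\F_{t-1})=0,\qquad \E(\alpha_t^2|\F_{t-1})=\sigma_\alpha^2,\qquad \E(|\alpha_t|^S|\F_{t-1})\le C_S\quad\text{a.s.}
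\]
\end{asm}

\begin{asm}\label{a2}
$\sum_j|\beta_j|<\infty$, and the spectral density $f_e$ of $\{e_t\}$ has no zeros.
\end{asm}

The theorems of this section use Assumption \ref{a1} but not Assumption \ref{a2}, so they allow long memory. They also allow $\boldsymbol\mu_n$ and the design to be arbitrary triangular arrays independent of the errors.

Model $m$ uses the matrix $X_m$ of the first $k_m$ regressors, where $1\le k_1<\dots<k_M<n$. Both $M$ and the $k_m$ may depend on $n$, and $X_M$ has full rank a.s. For $w$ in $\G=\{w\in[0,1]^M:\sum_mw_m=1\}$, the GLS average and its loss are
\[
\hat{\boldsymbol\mu}_n(w)=\sum_{m=1}^Mw_mX_m(X_m'\Sigma_n^{-1}X_m)^{-1}X_m'\Sigma_n^{-1}Y_n,\qquad
L_n(w)=\|\Sigma_n^{-1/2}(\hat{\boldsymbol\mu}_n(w)-\boldsymbol\mu_n)\|^2 .
\]
Let $R_n(w)=\Ex L_n(w)$, and let $P_m$ be the orthogonal projection onto the column space of $\Sigma_n^{-1/2}X_m$. Put
\[
b_m=\|(I-P_m)\Sigma_n^{-1/2}\boldsymbol\mu_n\|^2,\qquad D_m=b_m+k_m,\qquad k_n^*=\min_mD_m,\qquad \xi_n=\min_{w\in\G}R_n(w).
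\]

\begin{lem}\label{l1}
We have $R_n(w)=\sum_{m,l}w_mw_l(b_{m\vee l}+k_{m\wedge l})$. If $w^*$ minimizes $R_n$ over $\G$, then $\sum_mw_m^*D_m\le2\xi_n$. In particular, $k_n^*/2\le\xi_n\le k_n^*$.
\end{lem}

The formula for $R_n$ is Lemma 1 of CIY. Comparisons between $\xi_n$ and $k_n^*$ are studied in detail by Peng and Yang (2022) and Cui and Yang (2026).

The AMMA criterion is
\[
C_n(w)=\|\Sigma_n^{-1/2}(Y_n-\hat{\boldsymbol\mu}_n(w))\|^2+2\sum_{m=1}^Mw_mk_m .
\]
Let $\tilde w_n$ minimize it over $\G$. The property in question, (2.18) of CIY, is
\begin{equation}\label{eff}
\frac{L_n(\tilde w_n)}{\inf_{w\in\G}L_n(w)}\to_p1 .
\end{equation}
Define the following counts of distinct values:
\[
\Jv=\#\{\lfloor\log_2k_m\rfloor:m\le M\},\qquad \Jb=\#\{\lfloor\log_2(1+b_m)\rfloor:m\le M\},\qquad J_n=\Jv+\Jb .
\]

\begin{thm}\label{t1}
Let Assumption \ref{a1} hold with $S\ge4$.
\begin{itemize}
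\item[(i)] For a constant $C$ depending only on $S$ and $C_S/\sigma_\alpha^S$,
\[
\Ex L_n(\tilde w_n)\le\xi_n+C\{(J_n\xi_n)^{1/2}+J_n\}.
\]
\item[(ii)] If $J_n/k_n^*\to_p0$, then \eqref{eff} holds.
\item[(iii)] Suppose that $k_n^*\to_p\infty$, the $\alpha_t$ are i.i.d., and $|\alpha_t|$ is not a.s.\ constant. Then \eqref{eff} implies $J_n/k_n^*\to_p0$. Moreover, $L_n(\tilde w_n)/\xi_n\to_p1$ implies $\Jv/k_n^*\to_p0$.
\end{itemize}
\end{thm}

\begin{rem}
We always have $J_n\le2M$. Under \eqref{model} and Assumption \ref{a2} we have $b_1=O_p(n)$, so $J_n=O_p(\log n)$. Thus \eqref{eff} holds whenever $k_n^*/\min(M,\log n)\to_p\infty$. For i.i.d.\ sub-Gaussian errors, Theorem 1 of Peng, Li and Yang (2025) has the form of (i), with $J_n$ replaced by a quantity of order at least $J_n(1+\log M)^2$. Part (i) removes the extra factor and the tail condition, and it allows dependence.
\end{rem}

\begin{rem}\label{rex}
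Consider the two examples in CIY, with $k_m=m$. If $b_m=nm^{-c}$, then \eqref{eff} holds for every $M<n$. If $b_m=ne^{-cm}$ and $M\ge c^{-1}\log n$, then $k_n^*$ and $\Jb$ are both of order $\log n$. In the setting of (iii), \eqref{eff} then fails although $k_n^*\to\infty$. If moreover $M$ grows like a power of $n$, then $\Jv\asymp\log n$, and even $L_n(\tilde w_n)/\xi_n\to_p1$ fails.
\end{rem}

The next theorem shows that the failure caused by $\Jb$ lies in the benchmark and not in the criterion.

\begin{thm}\label{t2}
Let Assumption \ref{a1} hold and $k_n^*\to_p\infty$.
\begin{itemize}
\item[(i)] $\inf_{\G}L_n\le(1+o_p(1))\xi_n$. Moreover, $\inf_{\G}L_n/\xi_n\to_p1$ if and only if $\Jb/k_n^*\to_p0$.
\item[(ii)] Let the $\alpha_t$ be i.i.d.\ normal, and let $X_M$ and $\boldsymbol\mu_n$ be nonrandom. Let $\check w_n$ be any measurable function of $Y_n$ with values in $\G$. Then there are means $\boldsymbol\mu_n^\circ$, differing from $\boldsymbol\mu_n$ by a vector in the column space of $X_M$, whose squared biases $b_m^\circ$ satisfy
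\begin{equation}\label{close}
\max_m\Big|\frac{1+b_m^\circ}{1+b_m}-1\Big|\to0,
\end{equation}
and for which $L_n(\check w_n)\ge(1-o_p(1))\xi_n$ when the true mean is $\boldsymbol\mu_n^\circ$.
\end{itemize}
\end{thm}

\begin{rem}
A perturbation satisfying \eqref{close} changes $\xi_n$ by a factor $1+o(1)$ and $\Jb$ by a bounded factor. So $\xi_n$ is a local asymptotic lower bound for every rule. If $\Jb/k_n^*\not\to0$, then by (i) every rule fails to be efficient over $\G$ at some such $\boldsymbol\mu_n^\circ$. The reason is that the minimizer of $L_n$ can put tiny weights on badly underfitted models, chosen so that their bias cancels part of the noise. Xu and Zhang (2024) found this effect for a true model of fixed dimension. Part (i) says exactly when it survives as $k_n^*\to\infty$.
\end{rem}

We now let $\Sigma_n^{-1}$ be estimated by a symmetric matrix $\hat\Sigma_n^{-1}$. Let $\hat{\boldsymbol\mu}_n^F(w)$ be $\hat{\boldsymbol\mu}_n(w)$ with $\hat\Sigma_n^{-1}$ in place of $\Sigma_n^{-1}$. Its loss and the FAMMA criterion are
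\begin{align*}
L_n^F(w)&=\|\Sigma_n^{-1/2}(\hat{\boldsymbol\mu}^F_n(w)-\boldsymbol\mu_n)\|^2,\\
\hat C_n(w)&=(Y_n-\hat{\boldsymbol\mu}^F_n(w))'\hat\Sigma_n^{-1}(Y_n-\hat{\boldsymbol\mu}^F_n(w))+2\sum_{m=1}^Mw_mk_m .
\end{align*}
Let $\eta$ be a positive nonincreasing function with $\eta(k)\to0$ and $k^c\eta(k)\to\infty$ for every $c>0$. The main example is $\eta(k)=1/\log(k+1)$. Our modified criterion is
\begin{equation}\label{mod}
\hat C_n^\eta(w)=\hat C_n(w)+2\sum_{m=1}^Mw_mk_m\eta(k_m).
\end{equation}
Let $\hat w_n$ and $\hat w_n^\eta$ minimize $\hat C_n$ and $\hat C_n^\eta$ over $\G$. Both solve quadratic programs. Enlarging an unbiased penalty by a factor tending to one is an idea taken from the penalized blockwise Stein method of Cavalier and Tsybakov (2001). Here no blocks are formed.

Put $\Delta_n=\Sigma_n^{1/2}\hat\Sigma_n^{-1}\Sigma_n^{1/2}-I$. Let $\Pi_m$ be the orthogonal projection onto the span of $\Sigma_n^{-1/2}\boldsymbol\mu_n$ and the columns of $\Sigma_n^{-1/2}X_m$.

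\begin{asm}\label{a3}
$\|\Delta_n\|=O_p(\delta_n)$ for a nonrandom sequence $\delta_n\to0$, and one of the following holds:
\[
\text{(a)}\quad\max_mk_m^{-1/2}\|\Pi_m\Delta_n\Sigma_n^{-1/2}\mathbf e_n\|=O_p(\delta_n);\qquad\qquad
\text{(b)}\quad n\delta_n^2=o_p(k_n^*).
\]
\end{asm}

A known $\Sigma_n$ is the case $\delta_n=0$. Under Assumption \ref{a2}, conditions (2.24) and (2.25) of CIY imply (b). Condition (a) does not involve $k_n^*$, and it is verified in Section 3.

\begin{thm}\label{t3}
Let Assumptions \ref{a1} and \ref{a3} hold and $k_n^*\to_p\infty$.
\begin{itemize}
\item[(i)] If $\delta_n=o(\eta(k_M))$ or $\delta_n^2k_M=o_p(k_n^*)$, then $L_n^F(\hat w_n^\eta)/\xi_n\to_p1$.
\item[(ii)] If $S\ge4$ and $\Jv+\delta_n^2k_M=o_p(k_n^*)$, then $L_n^F(\hat w_n)/\xi_n\to_p1$.
\item[(iii)] If $\bar w_n$ minimizes $\hat C_n$ over $\HN$, then $L_n^F(\bar w_n)/\inf_{\HN}L_n\to_p1$. Moreover, $\inf_{\HN}L_n\ge(1-o_p(1))\xi_n$.
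\end{itemize}
In cases (i) and (ii), $\xi_n$ can be replaced by $\inf_{\G}L_n$ if and only if $\Jb/k_n^*\to_p0$.
\end{thm}

\begin{rem}
Part (i) is the main positive result. The modified criterion attains the lower bound of Theorem \ref{t2}(ii) with no condition on $M$ or on how fast $k_n^*$ diverges. This includes the exponential example of Remark \ref{rex}. By (iii), the modified criterion is never asymptotically worse than the best infeasible average over $\HN$. Part (iii) also contains Theorems 1 and 2 of CIY, with $S>4N$ weakened to $S>2$.
\end{rem}

\section{The banded Cholesky estimate of $\Sigma_n^{-1}$}

We use the estimator of CIY without change. Let $\hat e_1,\dots,\hat e_n$ be the least squares residuals from regressing $Y_n$ on the first $d=d_n$ regressors, and let $q=q_n$ be a banding parameter. For $1\le k\le q$, let $(\hat a_1(k),\dots,\hat a_k(k))$ minimize
\[
(n-q)^{-1}\sum_{t=q+1}^n(\hat e_t+c_1\hat e_{t-1}+\dots+c_k\hat e_{t-k})^2,
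\]
and let $\hat\sigma_k^2$ be the minimum. Put $\hat\sigma_0^2=n^{-1}\sum_t\hat e_t^2$. Let $\hat F$ be the $n\times n$ matrix whose $i$th row, with $k=\min(i-1,q)$, equals $(\hat a_k(k),\dots,\hat a_1(k),1)/\hat\sigma_k$ in columns $i-k,\dots,i$ and is zero elsewhere. The estimator is
\[
\hat\Sigma_n^{-1}(q)=\hat F'\hat F .
\]
Let $-\sum_{j\ge1}a_je_{t-j}$ be the best linear predictor of $e_t$ from its infinite past. Under Assumption \ref{a2}, $\sum_j|a_j|<\infty$ by the Wiener--L\'evy theorem. Put $p=\min(S,4)/2\in(1,2]$.

\begin{thm}\label{t4}
Assume \eqref{model} and Assumptions \ref{a1} and \ref{a2}. Suppose that $q_n\to\infty$ and
\begin{equation}\label{rate}
\delta_n:=\sum_{j>q_n}|a_j|+q_n^5\Big\{n^{1/p-1}+(d_n/n)^{1/2}+\sum_{j>d_n}|\theta_j|\Big\}\to0 .
\end{equation}
Then $\hat\Sigma_n^{-1}(q_n)$ satisfies Assumption \ref{a3}(a) with this $\delta_n$.
\end{thm}

\begin{rem}
An argument based on the spectral norm alone bounds $\|\Pi_m\Delta_n\Sigma_n^{-1/2}\mathbf e_n\|$ by $O_p(\delta_nn^{1/2})$. This is why CIY need $k_n^*$ to be large. Theorem \ref{t4} replaces $n^{1/2}$ by $k_m^{1/2}$, using the fact that the random part of $\hat\Sigma_n^{-1}(q)$ lies in a fixed space of dimension $O(q^2)$. We have not optimized the power of $q_n$, since a logarithmic rate is enough below.
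\end{rem}

\section{Asymptotic efficiency with $\hat\Sigma_n^{-1}=\hat\Sigma_n^{-1}(q_n)$}

A single choice of tuning parameters covers a large class of models.

\begin{cor}\label{c1}
Assume \eqref{model}, Assumptions \ref{a1} and \ref{a2}, and
\begin{equation}\label{decay}
\sum_{j\ge1}(\log j)^2|a_j|<\infty,\qquad\sum_{j\ge1}j^c|\theta_j|<\infty\quad\text{for some }c>0 .
\end{equation}
Take $d_n=\lfloor n^{1/2}\rfloor$, $q_n=\lceil\exp\{(\log n)^{1/2}\}\rceil$ and $\eta(k)=1/\log(k+1)$. If $k_n^*\to_p\infty$, then
\[
\frac{L_n^F(\hat w_n^\eta)}{\inf_{w\in\G}R_n(w)}\to_p1 .
\]
Moreover, $L_n^F(\hat w_n^\eta)/\inf_{\G}L_n\to_p1$ if and only if $\Jb/k_n^*\to_p0$.
\end{cor}

Indeed, the first term of \eqref{rate} is $o((\log q_n)^{-2})=o(1/\log n)$, and the second decays like a power of $n$. Since $\eta(k_M)\ge1/\log n$, Theorems \ref{t3}(i) and \ref{t4} apply.

The decay conditions in Corollaries 1 and 2 of CIY imply \eqref{decay}. Their growth conditions (4.8) and (4.9) on $k_n^*$ are no longer needed, and neither is their known lower bound on the decay exponent of the $a_j$. Their own procedure is also valid more widely, as Theorems \ref{t3}(iii) and \ref{t4} show directly.

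\begin{cor}
Assume \eqref{model}, Assumptions \ref{a1} and \ref{a2}, and the second condition in \eqref{decay}. Take $d_n\asymp n^{1/4}$ and $q_n\asymp\log n$. Then FAMMA is asymptotically efficient over $\HN$, for every $N$, whenever $k_n^*\to_p\infty$.
\end{cor}

Condition \eqref{decay} serves only to fix the tuning parameters. For any model satisfying \eqref{model} and Assumptions \ref{a1} and \ref{a2}, condition \eqref{rate} holds with $d_n=\lfloor n^{1/2}\rfloor$ if $q_n\to\infty$ slowly enough. Then $\delta_n=o(\eta(n))$ if $\eta$ decreases slowly enough, and the conclusions of Corollary \ref{c1} follow.

\section{Concluding remarks}

For nested models, divergence of the optimal risk does not make the Mallows criterion efficient over the simplex. The exact requirement is that this risk dominate the number of dyadic scales of dimension and of bias. The dimension requirement can be removed by changing the penalty. The bias requirement cannot be removed by any choice of weights, and when it fails the attainable benchmark is the optimal risk. The criterion \eqref{mod} attains that benchmark with an estimated covariance matrix.

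Some questions remain. Theorem \ref{t1}(iii) is proved for i.i.d.\ innovations, and Theorem \ref{t2}(ii) for Gaussian ones. We do not claim that the remainder in Theorem \ref{t1}(i) is optimal when $J_n=o(k_n^*)$. Our choice of $q_n$ and $\eta$ uses some prior bound, however weak, on the tails of $\{a_j\}$ and $\{\theta_j\}$. Finally, the proofs depend on nestedness.

\bigskip
\centerline{\bf\large APPENDIX}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\medskip

We drop the subscript $n$ where convenient and write $C$ for positive constants. Put
\begin{gather*}
\nu=\Sigma_n^{-1/2}\boldsymbol\mu_n,\qquad\ep=\Sigma_n^{-1/2}\mathbf e_n,\qquad y=\nu+\ep,\qquad r_m=(I-P_m)\nu,\\
T_m=\|P_m\ep\|^2-k_m,\qquad U_m=r_m'\ep,\qquad A_{ml}=b_{m\vee l}+k_{m\wedge l}.
\end{gather*}
Let $m^*$ minimize $D_m$. For $v\in[0,\infty)^M$ write $|v|=\sum_mv_m$, $R(v)=v'Av$ and $T(v)=\sum_mv_mT_m$. Define $U(v)$, $k(v)$, $b(v)$, $D(v)$, $P(v)$ and $r(v)$ in the same way as $T(v)$. We often use
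\[
0<A_{ml}\le D_m\wedge D_l,\qquad R(v)\ge|v|^2\xi,\qquad R(v+\tilde v)\ge R(v)+R(\tilde v),\qquad\|r(v)\|^2\le R(v).
\]
By a block we mean an interval $[2^i,2^{i+1})$ with integer $i\ge0$.

\begin{proof}[Proof of Lemma \ref{l1}]
The whitened error of model $m$ is $\ell_m=P_m\ep-r_m$. For $m\le l$ we have $\ell_m'\ell_l=A_{ml}+T_m-U_m+U_l$. Put $Q(w)=\sum_{m,l}w_mw_l(T_{m\wedge l}+2U_{m\vee l})$. Since also $\ep'\ell_m=k_m+T_m-U_m$, we obtain for $w\in\G$
\begin{equation}\label{exp}
L_n(w)=R(w)+Q(w)-2U(w),\qquad C_n(w)-\|\ep\|^2=R(w)+Q(w)-2T(w).
\end{equation}
Taking expectations gives $R_n=R$. The first-order conditions at $w^*$ give $(Aw^*)_m=\xi$ whenever $w^*_m>0$. The smallest such $m$ yields $b(w^*)+k_m=\xi$, and the largest yields $b_m+k(w^*)=\xi$. Hence $k_n^*\le D(w^*)\le2\xi$. The bound $\xi\le k_n^*$ is clear.
\end{proof}

We need two standard tools. The first is Burkholder's inequality (Hall and Heyde, 1980, Theorem 2.10). For martingale differences $d_t$ it gives $\E|\sum d_t|^s\le C\sum\E|d_t|^s$ if $1<s\le2$, and $(\E|\sum d_t|^s)^{2/s}\le C\sum(\E|d_t|^s)^{2/s}$ if $s\ge2$. The second follows from Theorem 10.1 of Billingsley (1999). Let $V_0=0$, $0=u_0\le\dots\le u_K$ and $s>2$. If $\E\min(|V_j-V_i|,|V_k-V_j|)^s\le(u_k-u_i)^{s/2}$ for all $i\le j\le k$, then
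\begin{equation}\label{bill}
\E\max_{j\le K}V_j^2\le Cu_K+2\E V_K^2 .
\end{equation}

\begin{lem}\label{l2}
Let Assumption \ref{a1} hold, let $p=\min(S,4)/2$, and let $h$ and $H$ be nonrandom.
\begin{itemize}
\item[(i)] $\E|h'\ep|^S\le C\|h\|^S$. For symmetric $H$, $\E|\ep'H\ep-\tr H|^p\le C\|H\|^p\rank H$.
\item[(ii)] $\Ex\max_{m\ge l}U_m^2\le Cb_l$. If $S\ge4$, then $\Ex\max_{m\le l}T_m^2\le Ck_l$.
\item[(iii)] For some $a\in(0,1/4]$, $\max_m|T_m|/k_m^{1-a}+\max_m|U_m|/(1+b_m)^{1-a}=O_p(1)$.
\item[(iv)] $\Ex\max_m\|\Pi_mH\ep\|^2/k_m\le C\|H\|^2$.
\end{itemize}
\end{lem}

\begin{proof}
We condition on the regressors throughout.

(i) Put $z_t=\alpha_t/\sigma_\alpha$ and $Z_t=z_t^2-1$. Then $\ep=\sum_{t\le n}z_tg_t$ for nonrandom vectors $g_t$ with $\sum_tg_tg_t'=I$. Infinite sums are handled by truncation and passage to the limit. The first bound is Burkholder's inequality. With $h_{st}=g_s'Hg_t$,
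\[
\ep'H\ep-\tr H=\sum_th_{tt}Z_t+2\sum_tz_t\sum_{s<t}h_{st}z_s=:B_1(H)+B_2(H).
\]
Here $|h_{tt}|\le\|H\|$, $\sum_t|h_{tt}|\le\|H\|\rank H$ and $\sum_{s,t}h_{st}^2=\tr H^2$. Hence $\E|B_1|^p\le C\sum_t|h_{tt}|^p\le C\|H\|^p\rank H$ and $\E B_2^2\le2\tr H^2$, which proves (i). If $S\ge4$, two applications of Burkholder's inequality also give
\begin{equation}\label{four}
\E B_2(H)^4\le C(\tr H^2)^2 .
\end{equation}

(ii) Since $\|r_i-r_j\|^2=|b_i-b_j|$, the first bound follows from (i) and \eqref{bill} with $s=S$, applied to $0,U_M,U_{M-1},\dots,U_l$. Now let $S\ge4$. By \eqref{four} and \eqref{bill} with $s=4$, $\E\max_{m\le l}B_2(P_m)^2\le Ck_l$.

To treat $B_1$, let $\omega_t$ be i.i.d.\ uniform on $[0,1]$, independent of everything else, and put $I_m=\{t:\omega_t\le g_t'P_mg_t\}$. These sets increase with $m$, and $\E|I_m|=k_m$. Averaging $\sum_{t\in I_m}Z_t$ over the $\omega_t$ gives $B_1(P_m)$. For disjoint finite nonrandom sets $I$ and $I'$,
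\[
\sum_{t\in I}Z_t\sum_{s\in I'}Z_s=\sum_{t\in I}Z_t\sum_{s\in I',\,s<t}Z_s+\sum_{t\in I'}Z_t\sum_{s\in I,\,s<t}Z_s
\]
is a sum of martingale differences. Because $\E(Z_t^2|\F_{t-1})\le C$, its second moment is at most $C|I||I'|$. So, given the $\omega_t$, \eqref{bill} applies to $V_m=\sum_{t\in I_m}Z_t$ with $s=4$ and $u_m=C|I_m|$. Jensen's inequality now gives $\E\max_{m\le l}B_1(P_m)^2\le C\E|I_l|=Ck_l$.

(iii) Fix an integer $s\ge4$ with $s(p-1)>p+1$, and let $a=1/s$. Let $\chi_k$ be the squared norm of the projection of $\ep$ onto the first $k$ columns of $\Sigma_n^{-1/2}X_M$. Put $n_j=j^s\wedge k_M$ for $1\le j\le\lceil k_M^{1/s}\rceil$. By (i),
\[
\E\sum_j\big(|\chi_{n_j}-n_j|/n_j^{1-a}\big)^p\le C\sum_{j\ge1}j^{s(1-p)+p}<\infty .
\]
Since $\chi_k$ is nondecreasing and $n_{j+1}-n_j\le Cn_j^{1-a}$, the bound for $T_m=\chi_{k_m}-k_m$ follows. By (ii), the sum $\sum_i2^{-3i/2}\max\{U_m^2:1+b_m<2^{i+1}\}$ has bounded mean. This gives the bound for $U_m$.

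(iv) Assume $\|H\|=1$. For each block $[2^i,2^{i+1})$ containing some $k_m$, let $m_i$ be the largest such $m$. The matrix $H_i=H'\Pi_{m_i}H$ has norm at most 1 and rank at most $2^{i+1}$. Since the $\Pi_m$ are nested, the maximum in (iv) is at most $2+\sum_i2^{-i}|\ep'H_i\ep-\tr H_i|$. By (i), its mean is at most $2+C\sum_i2^{-i(1-1/p)}$.
\end{proof}

\begin{lem}\label{l3}
Let Assumption \ref{a1} hold.
\begin{itemize}
\item[(i)] Uniformly in $w\in\G$,
\[
|Q(w)|=O_p(1)R(w)^{1-a},\qquad|T(w)|=O_p(1)k(w)^{1-a},\qquad|U(w)|=O_p(1)\{1+b(w)\}^{1-a}.
\]
In particular, $Q(w^*)$, $T(w^*)$ and $U(w^*)$ are $O_p(\xi^{1-a})$.
\item[(ii)] There is $\Lambda_{\mathrm b}$ with $\Ex\Lambda_{\mathrm b}^2\le C\Jb$ such that $|U_m|\le\Lambda_{\mathrm b}(1+b_m)^{1/2}$ for all $m$ and $|U(v)|\le\Lambda_{\mathrm b}R(v)^{1/2}$ for all $v\ge0$. If only a subset of the models is used, $\Jb$ may be computed for that subset. If $S\ge4$, there is likewise $\Lambda_{\mathrm v}$ with $\Ex\Lambda_{\mathrm v}^2\le C\Jv$, $|T_m|\le\Lambda_{\mathrm v}k_m^{1/2}$ and $|T(v)|\le\Lambda_{\mathrm v}R(v)^{1/2}$.
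\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from Lemma \ref{l2}(iii), Jensen's inequality and Lemma \ref{l1}, since $k_{m\wedge l}\le A_{ml}$ and $1+b_{m\vee l}\le A_{ml}$.

For (ii), let $\mathcal B_i=\{m:2^i\le1+b_m<2^{i+1}\}$ and $\Lambda_{\mathrm b}^2=\sum_i2^{-i}\max_{m\in\mathcal B_i}U_m^2$, summed over the nonempty $\mathcal B_i$. Lemma \ref{l2}(ii) bounds its mean, and the bound on $|U_m|$ is immediate. Let $v^{(i)}=\sum_{m\in\mathcal B_i}v_m$. Since $A_{ml}\ge2^i$ for $m,l\in\mathcal B_i$, we have $\sum_i2^i(v^{(i)})^2\le R(v)$. The Cauchy--Schwarz inequality now bounds $|U(v)|$. The proof for $T$ is the same, with $k_m$ in place of $1+b_m$.
\end{proof}

The next lemma shows that every scale contributes a fixed amount, so Lemma \ref{l3}(ii) cannot be improved.

\begin{lem}\label{l4}
Let Assumption \ref{a1} hold and $k_n^*\to_p\infty$. Let $(W_m,s_m,J)=(U_m,1+b_m,\Jb)$ or, under the conditions of Theorem \ref{t1}(iii), $(W_m,s_m,J)=(T_m,k_m,\Jv)$. If
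\begin{equation}\label{hyp}
\inf_{w\in\G}\{R(w)+Q(w)-2W(w)\}\ge\xi-o_p(\xi+J),
\end{equation}
then $J=o_p(\xi)$.
\end{lem}

\begin{proof}
We first show that there is a constant $c>0$ such that
\begin{equation}\label{anti}
\mathrm P_x(W_m\ge cs_m^{1/2})\ge c\qquad\text{whenever }s_m\ge2 .
\end{equation}
It suffices to check that the variables $W_m^2/s_m$ are uniformly integrable with means bounded away from zero. Then $\Ex|W_m|/s_m^{1/2}$ is bounded away from zero. Since $\Ex W_m=0$, the same holds for the positive part, and the Paley--Zygmund inequality gives \eqref{anti}.

For $U_m$, use $\Ex U_m^2=b_m$ and Lemma \ref{l2}(i). For $T_m$, with $H=P_m$, independence gives
\[
\Ex T_m^2=\E Z_1^2\sum_th_{tt}^2+2\sum_{s\ne t}h_{st}^2\ge\min(\E Z_1^2,2)\,k_m .
\]
Split $Z_t$ into a centered bounded part and a centered part of variance at most $\epsilon$. By \eqref{four} and Burkholder's inequality, $T_m/k_m^{1/2}$ is then the sum of a term with fourth moment at most $C_\epsilon$ and a term with second moment at most $\epsilon$. This gives uniform integrability.

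We may work on the event that $\xi$ is large. From each block containing some $s_m\ge\xi^2$, choose one such $m$, and call the resulting set $\mathcal I$. Then $J-2\log_2\xi-1\le|\mathcal I|\le J$. For $m\in\mathcal I$ we have $D_m\le2s_m$. Indeed, if $s_m=k_m$, then $m>m^*$ and $b_m\le k_n^*$. If $s_m=1+b_m$, then $m<m^*$ and $k_m\le k_n^*$.

Put $v_m=ts_m^{-1/2}1\{W_m\ge cs_m^{1/2}\}$ for $m\in\mathcal I$, and $v_m=0$ otherwise. Let $K$ be the number of nonzero $v_m$. Since the $s_m$, $m\in\mathcal I$, lie in distinct blocks, $|v|\le Ct/\xi$ and
\[
R(v)\le2t^2\sum_{m,l:\,v_mv_l>0}\frac{s_m\wedge s_l}{(s_ms_l)^{1/2}}\le C_0t^2K .
\]
Take $t=c/C_0$ and $w=(1-|v|)w^*+v\in\G$. By Lemma \ref{l1},
\[
R(w)\le\xi+2|v|D(w^*)+R(v)\le\xi+C+ctK,\qquad W(w)\ge ctK-|W(w^*)| .
\]
By Lemma \ref{l3}(i), $R(w)+Q(w)-2W(w)\le\xi-ctK+o_p(\xi+J)$. So \eqref{hyp} forces $K=o_p(\xi+J)$.

On the other hand, $K\le|\mathcal I|$, and $\Ex K\ge c|\mathcal I|$ by \eqref{anti}. Hence $\mathrm P_x(K\ge c|\mathcal I|/2)\ge c/2$. It follows that $|\mathcal I|=o_p(\xi+J)$, and therefore $J=o_p(\xi)$.
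\end{proof}

\begin{lem}\label{l5}
Let Assumptions \ref{a1} and \ref{a3} hold, let $k_n^*\to_p\infty$, and put $G=I+\Delta_n$. Uniformly in $w\in\G$,
\begin{align}
L_n^F(w)&=L_n(w)+O_p(\delta_n)D(w)+o_p(1)R(w),\label{fl}\\
\hat C_n(w)-\ep'G\ep&=C_n(w)-\|\ep\|^2+O_p(\delta_n)D(w)+o_p(1)R(w).\label{fc}
\end{align}
If $\hat w$ is $\hat w_n$ or $\hat w_n^\eta$, then $b(\hat w)=O_p(\xi)$.
\end{lem}

\begin{proof}
We may assume $\|\Delta_n\|\le1/2$. Let $u=\Delta_n\ep$. By Lemma \ref{l2}(iii), $\|P_m\ep\|=O_p(k_m^{1/2})$ uniformly in $m$. Hence $\|P(w)\ep\|$ and $\|\ell(w)\|$ are $O_p(R(w)^{1/2})$ uniformly in $w$. In case (a) of Assumption \ref{a3}, $\|\Pi_mu\|=O_p(\delta_n)k_m^{1/2}$. In case (b), $\|u\|=o_p(\xi^{1/2})$. In both cases $\|P_mu\|=O_p(D_m^{1/2})$ uniformly in $m$.

Let $K_m$ be the inverse of $P_mGP_m$ on the range of $P_m$, extended by zero. Then $\|K_m\|\le2$ and $\|K_m-P_m\|\le2\|\Delta_n\|$. The whitened FGLS fit is $\hat P_my$, where $\hat P_m=K_mG$ is the projection onto the range of $P_m$ in the inner product defined by $G$. Since $K_mr_m=0$,
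\[
\hat\ell_m:=\hat P_my-\nu=\ell_m+P_mu+\rho_m,\qquad\rho_m=K_m\Delta_nr_m+(K_m-P_m)P_m(\ep+u).
\]
The vector $\rho_m$ lies in the range of $P_m$, and $\|\rho_m\|=O_p(\delta_n)D_m^{1/2}$ uniformly in $m$. Thus
\[
\|\hat\ell(w)-\ell(w)\|=O_p(\delta_n)D(w)^{1/2}+o_p(\xi^{1/2}).
\]
Since $\xi\le R(w)\le D(w)$, this proves \eqref{fl}. It also shows that $\hat\ell(w)'G\hat\ell(w)$ has the same expansion as $L_n^F(w)=\|\hat\ell(w)\|^2$.

Next, $\hat C_n(w)-\ep'G\ep=\hat\ell(w)'G\hat\ell(w)-2(\ep+u)'\hat\ell(w)+2k(w)$, and
\[
(\ep+u)'\hat\ell(w)-\ep'\ell(w)=u'\{2P(w)\ep-r(w)+P(w)u\}+\sum_mw_m\{P_m(\ep+u)\}'\rho_m .
\]
The last sum is $O_p(\delta_n)D(w)$. In case (a), so is the first term on the right, because $2P_m\ep-r_m+P_mu$ lies in the range of $\Pi_m$ and has norm $O_p(D_m^{1/2})$. In case (b), that term is at most $\|u\|\,O_p(R(w)^{1/2})=o_p(R(w))$. This proves \eqref{fc}.

For the last claim, let $\RSS_m=(y-\hat P_my)'G(y-\hat P_my)$. On $\G$, either criterion equals $\sum_{m,l}w_mw_l\RSS_{m\vee l}+2\sum_mw_m\kappa_m$, where $0\le\kappa_m\le Ck_m$. At the minimizer $\hat w$, the partial derivative at the smallest index in the support is at most the partial derivative at $m^*$. This gives
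\[
\sum_{l<m^*}\hat w_l(\RSS_l-\RSS_{m^*})\le\kappa_{m^*}\le Ck_n^* .
\]
For $l<m^*$, Pythagoras' theorem in the $G$ inner product gives $\RSS_l-\RSS_{m^*}\ge\|\hat P_{m^*}y-\hat P_ly\|^2/2$. Hence
\[
b_l\le\|\nu-\hat P_ly\|^2\le2\|\hat\ell_{m^*}\|^2+4(\RSS_l-\RSS_{m^*}).
\]
Finally, $\|\hat\ell_{m^*}\|^2=O_p(k_n^*)$, and $b_l\le k_n^*$ for $l\ge m^*$. Averaging over $l$ with weights $\hat w_l$ gives $b(\hat w)=O_p(k_n^*)=O_p(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $\Lambda=4(\Lambda_{\mathrm v}+\Lambda_{\mathrm b})$, so that $\Ex\Lambda^2\le CJ_n$. By Lemma \ref{l3}(ii) and Jensen's inequality, $|Q(w)|\le(\Lambda_{\mathrm v}+2\Lambda_{\mathrm b})R(w)^{1/2}$. So \eqref{exp} gives, for all $w\in\G$,
\begin{equation}\label{unif}
|L_n(w)-R(w)|\le\Lambda R(w)^{1/2},\qquad\big|C_n(w)-\|\ep\|^2-R(w)\big|\le\Lambda R(w)^{1/2}.
\end{equation}
From $C_n(\tilde w)\le C_n(w^*)$ we get $R(\tilde w)^{1/2}\le\xi^{1/2}+\Lambda$. Then $L_n(\tilde w)\le(\xi^{1/2}+2\Lambda)^2$, which proves (i). If $J_n=o_p(\xi)$, both bounds in \eqref{unif} are $o_p(R(w))$ uniformly in $w$, which proves (ii).

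For (iii), Lemma \ref{l5} with $\Delta_n=0$ gives $b(\tilde w)=O_p(\xi)$. By \eqref{exp} and Lemma \ref{l3}(i),
\begin{equation}\label{two}
L_n(\tilde w)=(1+o_p(1))R(\tilde w)\ge(1+o_p(1))\xi,\qquad\inf_{\G}L_n\le L_n(w^*)=(1+o_p(1))\xi .
\end{equation}
So \eqref{eff} implies both $\inf_{\G}L_n/\xi\to_p1$ and $L_n(\tilde w)/\xi\to_p1$. The former gives $\Jb=o_p(\xi)$ by Lemma \ref{l4}.

Now assume the latter, so that $R(\tilde w)/\xi\to_p1$. Let $v_m=\tilde w_m1\{k_m>\xi^{1+a}\}$. By Lemma \ref{l2}(iii), $|T(\tilde w-v)|=O_p(\xi^{1-a^2})$. Since $|v|^2\xi^{1+a}\le R(v)\le R(\tilde w)$, we have $|v|=o_p(1)$. Therefore
\[
R(v)\le R(\tilde w)-R(\tilde w-v)\le R(\tilde w)-(1-|v|)^2\xi=o_p(\xi).
\]
It follows that $|T(v)|\le\Lambda_{\mathrm v}R(v)^{1/2}=o_p(\xi+\Jv)$. As $\tilde w$ minimizes $R+Q-2T$, condition \eqref{hyp} holds with $W=T$. Lemma \ref{l4} gives $\Jv=o_p(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
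(i) The upper bound is the second part of \eqref{two}, which uses only Lemma \ref{l3}(i). If $\Jb=o_p(\xi)$, then \eqref{exp} and Lemma \ref{l3} give $\sup_{\G}|L_n/R-1|=o_p(1)$. The converse is Lemma \ref{l4}.

(ii) Let $l$ be the first index with $b_l\le\xi^3$. For large $n$ we have $l\le m^*$, so $k_l\le2\xi$. Draw $h\sim N(0,\xi P_l)$ independently of $\ep$, and let $\nu^\circ=\nu+h$ be the whitened mean. Thus $y=\nu^\circ+\ep$, and the superscript $\circ$ refers to this mean. The earlier lemmas apply conditionally on $h$.

For $m\ge l$ we have $r_m^\circ=r_m$. For $m<l$ we have $b_m>\xi^3$, while $\|h\|^2=O_p(\xi^2)$. So \eqref{close} holds in probability, and $\check R:=R^\circ(\check w)\ge(1-o_p(1))\xi$. By \eqref{exp} and Lemma \ref{l3}(i), the lower bound on the loss follows once we show that $U^\circ(\check w)=o_p(\check R)$.

Let $v_m=\check w_m1\{m<l\}$. Then
\[
U^\circ(\check w)=U(\check w-v)+|v|U_l+\ep'g^\circ,\qquad g^\circ=\sum_{m<l}v_m(P_l-P_m)\nu^\circ=P_lr^\circ(\check w).
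\]
The models $m\ge l$ occupy $O(\log\xi)$ blocks. By Lemma \ref{l3}(ii), the first term is $O_p((\check R\log\xi)^{1/2})$. If $l=1$, the other two terms vanish. Otherwise $|v|^2b_{l-1}^\circ\le\check R$, so $|v|=O_p(\check R^{1/2}\xi^{-3/2})$. Since $U_l=O_p(\xi^{3/2})$, the second term is $O_p(\check R^{1/2})$.

For the third term, let $g=\sum_{m<l}v_m(P_l-P_m)y$. This is a function of $y$ with values in the range of $P_l$. We have $\|g^\circ\|\le\check R^{1/2}$, $\|g-g^\circ\|\le|v|\|P_l\ep\|$ and $\|P_l\ep\|^2=O_p(\xi)$. So both $\|g\|$ and $\ep'(g-g^\circ)$ are $O_p(\check R^{1/2})$. Given $y$, the vector $P_l\ep$ is normal with mean $P_l(y-\nu)/(1+\xi)$ and covariance $\xi P_l/(1+\xi)$. This mean has expected squared norm $k_l/(1+\xi)\le2$. Hence $\ep'g=O_p(\|g\|)$, and $U^\circ(\check w)=o_p(\check R)$ as required.

We have shown that there are $\epsilon_n\to0$ with the following property. With probability at least $1-\epsilon_n$ under the joint law of $(h,\ep)$, the maximum in \eqref{close} is at most $\epsilon_n$ and $L_n^\circ(\check w)\ge(1-\epsilon_n)\xi$. By Fubini's theorem, some fixed value $h_n$ in the range of $P_l$ has the same property. Take $\boldsymbol\mu_n^\circ=\boldsymbol\mu_n+\Sigma_n^{1/2}h_n$.
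\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We treat (i) and (ii) together. In (i), let $\hat w=\hat w_n^\eta$ and $\pi(w)=\sum_mw_mk_m\eta(k_m)$. In (ii), let $\hat w=\hat w_n$ and $\pi=0$. Put $K=\lceil\xi^{1/2}\rceil$. By Lemma \ref{l1}, $\pi(w^*)\le K\eta(1)+2\eta(K)\xi=o_p(\xi)$.

By Lemma \ref{l5}, $b(\hat w)=O_p(\xi)$. So $U(\hat w)$ and $\delta_nb(\hat w)$ are $o_p(\xi)$. Combining \eqref{exp}, \eqref{fl} and Lemma \ref{l3}(i) gives
\begin{equation}\label{e1}
L_n^F(\hat w)=(1+o_p(1))R(\hat w)+O_p(\delta_n)k(\hat w).
\end{equation}
Comparing the criterion at $\hat w$ and at $w^*$ by means of \eqref{fc} gives
\begin{equation}\label{e2}
(1+o_p(1))R(\hat w)+2\pi(\hat w)\le(1+o_p(1))\xi+2|T(\hat w)|+O_p(\delta_n)k(\hat w).
\end{equation}
We claim that, uniformly in $w\in\G$,
\begin{equation}\label{e3}
|T(w)|+\delta_nk(w)=o_p(1)\{R(w)+\pi(w)\}.
\end{equation}
In (i), Lemma \ref{l2}(iii) gives $|T(w)|\le O_p(1)[K+\pi(w)\sup_{k>K}\{k^a\eta(k)\}^{-1}]$, which is of the required order. In (ii), use $|T(w)|\le\Lambda_{\mathrm v}R(w)^{1/2}$. For the second term, if $\delta_n=o(\eta(k_M))$ in (i), use $k(w)\le\pi(w)/\eta(k_M)$. If $\delta_n^2k_M=o_p(\xi)$, use
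\[
k(w)^2\le k_M\sum_{m,l}w_mw_lk_{m\wedge l}\le k_MR(w).
\]
This proves \eqref{e3}.

By \eqref{e2} and \eqref{e3}, $R(\hat w)+2\pi(\hat w)\le(1+o_p(1))\xi$. Since $R(\hat w)\ge\xi$, it follows from \eqref{e1} and \eqref{e3} that $L_n^F(\hat w)/\xi\to_p1$. The last sentence of the theorem then follows from Theorem \ref{t2}(i).

For (iii), note that on $\HN$ we have $R(w)\ge\sum_mw_m^2D_m\ge\underline w\,D(w)$. By \eqref{exp} and Lemmas \ref{l3}(i) and \ref{l5}, each of $L_n(w)$, $L_n^F(w)$ and $\hat C_n(w)-\ep'G\ep$ equals $(1+o_p(1))R(w)$ uniformly on $\HN$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
By Assumption \ref{a2}, the eigenvalues of all the matrices $\Sigma_n$ lie in a fixed compact subset of $(0,\infty)$. Let $F$ be the population version of $\hat F$, built from the best order-$k$ predictor coefficients $a_j(k)$ and their error variances $\sigma_k^2$. Put $\tau=\sum_{j>q}|a_j|$, and let $\phi_n$ be the expression in braces in \eqref{rate}. Note that \eqref{rate} implies $q=o(n)$.

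We first bound the approximation error. The AR($q$) process with parameters $a_j(q)$ and $\sigma_q^2$ has the same autocovariances as $\{e_t\}$ up to lag $q$ (Brockwell and Davis, 1991, Section 8.1). So $F'F$ is the inverse of its $n\times n$ covariance matrix. Let $f_q$ be its spectral density. Baxter's (1962, Theorem 2.2) inequality states that $\sum_{j\le q}|a_j(q)-a_j|\le C\tau$ for large $q$. Also, $\sigma_q^2$ exceeds the infinite-past prediction variance by at most $C\sum_{j>q}a_j^2$. Hence $\sup_\lambda|f_q(\lambda)-f_e(\lambda)|\le C\tau$, and for large $n$
\begin{equation}\label{bias}
\|F'F-\Sigma_n^{-1}\|\le C\tau,\qquad\|F\|\le C .
\end{equation}

Next we bound the sampling error. Let $\hat\Gamma$ have entries $(n-q)^{-1}\sum_{t=q+1}^n\hat e_{t-i}\hat e_{t-j}$ for $0\le i,j\le q$, and put $\zeta=\|\hat\Gamma-\Sigma_{q+1}\|+|\hat\sigma_0^2-\E e_t^2|$. By \eqref{model},
\[
\E\|\hat{\mathbf e}_n-\mathbf e_n\|^2\le Cd+Cn\Big(\sum_{j>d}|\theta_j|\Big)^2 .
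\]
So replacing $\hat e_t$ by $e_t$ changes $\hat\sigma_0^2$ and all entries of $\hat\Gamma$ by $O_p(\phi_n)$, uniformly. After this replacement, Lemma \ref{l2}(i) shows that each of them is within $Cn^{1/p-1}$ of its mean in $L^p$. Summing over the entries gives $\zeta=O_p(q^2\phi_n)=o_p(1)$.

For $k\ge1$, the vector $(1,\hat a_1(k),\dots,\hat a_k(k))'/\hat\sigma_k^2$ is the first column of the inverse of the leading $(k+1)\times(k+1)$ block of $\hat\Gamma$. The same holds in the population. When $\zeta$ is small, each row of $\hat F-F$ therefore has norm at most $C\zeta$. Each row and each column has at most $q+1$ nonzero entries, so $\|\hat F-F\|\le Cq\zeta$. Thus $\Xi=\hat F'\hat F-F'F$ satisfies $\|\Xi\|=O_p(q^3\phi_n)$. With \eqref{bias}, this gives $\|\Delta_n\|=O_p(\delta_n)$.

It remains to check (a). The entry $\Xi_{ij}$ vanishes if $|i-j|>q$. It depends only on $|i-j|$ unless $i,j\le q$ or $i,j>n-q$. Hence $\Xi=\sum_i\hat c_iH_i$ with $|\hat c_i|\le2\|\Xi\|$, where the $H_i$ are the $2q+1$ shift matrices and the $2q^2$ matrix units of the two corners. These matrices are nonrandom and have norm one. Apply Lemma \ref{l2}(iv) to $\Sigma_n^{1/2}(F'F-\Sigma_n^{-1})\Sigma_n^{1/2}$ and to each $\Sigma_n^{1/2}H_i\Sigma_n^{1/2}$. This yields
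\[
\max_mk_m^{-1/2}\|\Pi_m\Delta_n\ep\|\le O_p(\tau)+2\|\Xi\|\,O_p(q^2)=O_p(\tau+q^5\phi_n)=O_p(\delta_n).\qedhere
\]
\end{proof}

\bigskip
\centerline{\bf\large REFERENCES}

\begin{itemize}
\item[] G. Baxter (1962). An asymptotic result for the finite predictor. \textit{Math. Scand.} \textbf{10} 137--144.
\item[] P. Billingsley (1999). \textit{Convergence of Probability Measures}, 2nd ed. Wiley, New York.
\item[] P. J. Brockwell and R. A. Davis (1991). \textit{Time Series: Theory and Methods}, 2nd ed. Springer, New York.
\item[] L. Cavalier and A. B. Tsybakov (2001). Penalized blockwise Stein's method, monotone oracles and sharp adaptive estimation. \textit{Math. Methods Statist.} \textbf{10} 247--282.
\item[] T.-C. F. Cheng, C.-K. Ing and S.-H. Yu (2015). Toward optimal model averaging in regression models with time series errors. \textit{J. Economet.} \textbf{189} 321--334. Numbering refers to arXiv:1503.06401.
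\item[] G. Cui and Y. Yang (2026). Model selection and averaging: signal strength, ordering, and oracle risks. arXiv:2611.29189.
\item[] P. Hall and C. C. Heyde (1980). \textit{Martingale Limit Theory and Its Application}. Academic Press, New York.
\item[] B. E. Hansen (2007). Least squares model averaging. \textit{Econometrica} \textbf{75} 1175--1189.
\item[] K.-C. Li (1987). Asymptotic optimality for $C_p$, $C_L$, cross-validation and generalized cross-validation: discrete index set. \textit{Ann. Statist.} \textbf{15} 958--975.
\item[] J. Peng (2025). Mallows-type model averaging: non-asymptotic analysis and all-subset combination. arXiv:2505.02637.
\item[] J. Peng (2026). Optimal rates for aggregation of affine estimators. arXiv:2609.07166.
\item[] J. Peng, Y. Li and Y. Yang (2025). On optimality of Mallows model averaging. \textit{J. Amer. Statist. Assoc.} \textbf{120} 1152--1163.
\item[] J. Peng and Y. Yang (2022). On improvability of model selection by model averaging. \textit{J. Economet.} \textbf{229} 246--262.
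\item[] A. T. K. Wan, X. Zhang and G. Zou (2010). Least squares model averaging by Mallows criterion. \textit{J. Economet.} \textbf{156} 277--283.
\item[] W. Xu and X. Zhang (2024). On asymptotic optimality of least squares model averaging when true model is included. arXiv:2411.09258.
\item[] X. Zhang (2021). A new study on asymptotic optimality of least squares model averaging. \textit{Economet. Theory} \textbf{37} 388--407.
\item[] X. Zhang, A. T. K. Wan and G. Zou (2013). Model averaging by jackknife criterion in models with dependent data. \textit{J. Economet.} \textbf{174} 82--94.
\end{itemize}

\end{document}
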